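\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Oblivious Dimensionality Reduction for $\ell_1$ and $\ell_p$:\\
Sparse Subspace Embeddings and Sharp Trade-offs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many rows an oblivious linear map needs in order to preserve a
$d$-dimensional subspace of $\ell_1^n$ with probability $1-\delta$.
\begin{enumerate}
\item For distortion $1\pm\eps$, the optimal number $r$ of rows satisfies
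$\log r=\Theta(\min\{\log n,\,d/(\eps\delta)\})$, and one nonzero entry per column is enough.
The previous bounds were $2^{\tilde O(d/(\eps\delta))}$, by a dense map of Li, Woodruff and
Yasuda (2021), and $2^{\Omega(\sqrt d)}$, by Wang and Woodruff (2019).
\item For every $1\le p<2$, every $r$ above a constant multiple of $D=d+\ln(1/\delta)$, and
$n\ge\mathrm{poly}(r/\delta)$, the optimal $\ell_p$ distortion $\kappa$ satisfies
\[
\kappa^p=1+\Theta(1)\cdot\frac{d}{\ln\frac1{1-\delta}\,\ln\frac rD}.
\]
The factor $\Theta(1)$ tends to $1$ as $d/\delta$ and $r/D$ grow. A matrix of independent
$p$-stable entries is optimal, including this leading constant.
\end{enumerate}
\end{abstract}

\section{Introduction}

A linear sketch replaces a long vector $y$ by a short vector $Sy$, where the random matrix $S$ is
drawn without looking at the data. Such sketches can be maintained in a stream and added across
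machines. If $S$ preserves the norm on a whole subspace, a regression problem on that subspace
can be solved in the sketch space, under any constraints. In the Euclidean norm the price of
this guarantee is known: $\Theta((d+\log(1/\delta))/\eps^2)$ rows \cite{NN14}. In the
$\ell_1$-norm, the usual choice for robust regression, even the order of the logarithm of the
number of rows has been open.

\paragraph{Subspace Embeddings.}
A random $S\in\R^{r\times n}$ is an \emph{oblivious $\ell_p$ subspace embedding} with distortion
$\kappa$ and failure probability $\delta$ if, for each $A\in\R^{n\times d}$,
\begin{equation}\label{eq:ose}
\Pr\bigl\{\|Ax\|_p\le\|SAx\|_p\le\kappa\|Ax\|_p\ \text{ for all }x\in\R^d\bigr\}\ge1-\delta .
\end{equation}
Let $\kappa_p=\kappa_p(n,d,r,\delta)$ be the infimum of the achievable $\kappa$. A
\emph{$(1\pm\eps)$-embedding} has the factors $1-\eps$ and $1+\eps$ in place of $1$ and $\kappa$.

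\paragraph{Small Distortion.}
Wang and Woodruff \cite{WW19} obtained constant distortion with $2^{2^{O(d)}}$ rows. They also
proved $\kappa_p=\Omega((d/\log^2r)^{1/p})$ for large $n$, so that $2^{\Omega(\sqrt d)}$ rows
are needed. For $p=1$, Li, Woodruff and Yasuda \cite{LWY21} gave a sparse $(1\pm\eps)$-embedding
with $\mathrm{poly}(d,\eps^{-1},\delta^{-1},\log n)^{d/(\eps\delta)}$ rows and a dense one with
$2^{\tilde O(d/(\eps\delta))}$ rows, and deduced a lower bound of $2^{\Omega(\sqrt{1/\delta})}$.
This leaves quadratic gaps in the exponent for both $d$ and $1/\delta$. We know of no earlier
lower bound that is exponential in $1/\eps$.

\paragraph{Few Rows.}
With $O(d\log d)$ rows, a Cauchy matrix has $\ell_1$ distortion $O(d\log d)$ \cite{SW11}.
Distortion $O(d)$ is possible with $d^{1+c}$ rows \cite{WW19}. For $1<p<2$, following
\cite{MM13,WW19}, Woodruff and Yasuda \cite{WY23} proved distortion
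$O((d\log d\log\log d)^{1/p})$ with $O(d\log d)$ rows.

\subsection{Our Results}

Throughout, $0<\delta\le1/2$.

\begin{thm}[Optimal dimension]\label{thm:main}
Let $0<\eps\le1/2$ and $n\ge d$.
\begin{enumerate}
\item[(a)] There is an oblivious $\ell_1$ $(1\pm\eps)$-embedding with failure probability
$\delta$, at most $2^{460\,d/(\eps\delta)}$ rows, and exactly one nonzero entry per column.
\item[(b)] Every oblivious $\ell_1$ $(1\pm\eps)$-embedding with failure probability $\delta$ and
$r$ rows, sparse or not, has $\log(2r)=\Omega(\min\{\log n,\,d/(\eps\delta)\})$.
\end{enumerate}
\end{thm}

The identity matrix matches the term $\log n$. By (b), even a single long vector needs
$2^{\Omega(1/\eps)}$ rows to be preserved with probability $1/2$. Part (b) is a special case of a
formula for the whole trade-off between $r$ and $\kappa$. To state it, put
\begin{equation}\label{eq:params}
\lambda=\ln\frac1{1-\delta}\in[\delta,2\delta],\qquad \tau=\frac d\lambda,\qquad
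D=d+\ln\frac1\delta,\qquad L=\ln\frac rD .
\end{equation}

\begin{thm}[Optimal trade-off]\label{thm:trade}
Let $1\le p<2$.
\begin{enumerate}
\item[(a)] There is $C=C(p)$ such that, if $r\ge CD$ and $n\ge(r/\delta)^C$, then
\[
\frac{\tau}{CL}\le\kappa_p^p-1\le\frac{C\tau}L .
\]
\item[(b)] For each $\eta>0$ there is $C=C(p,\eta)$ such that, if $\tau\ge C$, $r\ge CD$ and
$n\ge(r/\delta)^C$, then
\[
(1-\eta)\frac\tau L\le\kappa_p^p-1\le(1+\eta)\frac\tau L .
\]
\end{enumerate}
The upper bounds hold for all $n$, and are attained by a scaled i.i.d.\ $p$-stable matrix.
\end{thm}

For constant $\delta$, the optimal distortion is therefore $\Theta(d^{1/p})$ with $Cd$ rows, and
$\Theta((d/\log d)^{1/p})$ with $d^{1+c}$ rows. At the other end, part (b) gives the constant in
Theorem~\ref{thm:main}: as $d/\delta\to\infty$, the least $r$ that works for all $n$ has
\[
\ln r=(1+o(1))\,\frac{1-\eps}{2\eps}\cdot\frac{d}{\ln\frac1{1-\delta}} .
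\]
For $p=1$, sparsity costs only a constant factor in $\kappa-1$ once $r$ is polynomially large.

\begin{thm}[Sparse trade-off]\label{thm:sparse}
There is a constant $C$ such that for $r\ge(d/\delta)^C$ and all $n$, some oblivious $\ell_1$
subspace embedding with $r$ rows, failure probability $\delta$ and one nonzero entry per column
has distortion $1+O(d/(\delta\log r))$.
\end{thm}

We do not determine the trade-off for $r<CD$ or $n<(r/\delta)^C$, and we do not address the
independence testing problem of \cite{LWY21}.

\subsection{Our Techniques}

\paragraph{Ingredient 1: Folding the Sampling Levels.}
Our sparse map descends from the sketches of \cite{IW05,VZ12,CW15}, which sample coordinates at
geometrically decreasing rates and hash each sample with \textsf{CountSketch} \cite{CCF02}. We
keep the central idea of \cite{LWY21}, a huge ratio between the rates together with a random
shift. We then put all sampled levels into one table, much as \cite{MM13,WZ13} hash coordinates
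with heavy-tailed multipliers. This removes $n$ from the size. The analysis uses Lewis weights
and the contraction principle, a combination familiar from Talagrand's work \cite{Tal90}. It
needs no net and no union bound over levels: a single quantity, whose mean over the shift is a
geometric series, bounds the probability of every kind of error.

\paragraph{Ingredient 2: The Largest Jump.}
A stable variable is a sum of Poisson jumps \cite{LWZ81}; Pisier \cite{Pis83} used this
representation to construct embeddings. For a stable sketch, the small jumps contribute about
$L$ to the $p$-th power of the norm, uniformly over the unit sphere of the subspace. Jumps of
size above $t$ occur at rate $d/t$, and we show that they act in almost disjoint directions.
The excess over $L$ is thus governed by the largest jump, which is at most $\tau$ with
probability $e^{-d/\tau}=1-\delta$.

\paragraph{Ingredient 3: Stable Inputs.}
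If the \emph{input} is stable, its image under any fixed $S$ is stable too, so every sketch faces
the same jumps. Cauchy inputs were used in \cite{LWY21} to prove logarithmic lower bounds on the
distortion, by comparing typical norms. We prove instead that the norm of a stable vector cannot
concentrate, and apply this to $d$ independent columns.

\subsection{Additional Related Work}

Maps that depend on $A$ are far smaller: $O(d\log d/\eps^2)$ rows suffice for $\ell_1$
\cite{Tal90}, recently improved to $O(d/\eps^2)$ by Reis and Rothvoss \cite{RR26}. Munteanu,
Omlor and Woodruff \cite{MOW23} use randomly shifted levels to obtain oblivious sketches for
$\ell_1$ regression with $(d\log n/\eps)^{O(1/\eps)}$ rows. They bound the dilation only at the
optimum, so Theorem~\ref{thm:main}(b) does not apply to the whole subspace in their setting.

\section{Preliminaries}\label{sec:prelim}

Constants $C,c>0$, and those in $O(\cdot)$, depend only on $p$ and may change from line to line.
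We write $F(y)=\|y\|_p^p$. We use the Efron--Stein inequality in the form
$\mathrm{Var}f\le\sum_j\E(f-f_j)^2$, where $f$ is a function of independent variables and $f_j$
does not depend on the $j$-th one.

\subsection{Subspaces}

For upper bounds we may enlarge the column space of $A$ to dimension $d$ and delete zero rows.
By Lewis's theorem \cite{Lew78}, after a change of basis the rows of $A$ are $w_j^{1/p}u_j^\top$,
where
\[
w_j>0,\qquad\|u_j\|_2=1,\qquad\sum_jw_ju_ju_j^\top=I_d,\qquad\text{and hence}\quad\sum_jw_j=d .
\]
Let $\Sigma=\{x:\|Ax\|_p=1\}$. Since
$\|x\|_2^2=\sum_jw_j\ip{u_j}x^2\le\|x\|_2^{2-p}F(Ax)$, every $x\in\Sigma$ has $\|x\|_2\le1$.

\begin{lem}[Uniform second moment]\label{lem:unif}
For independent random vectors $Y_i\in\R^d$,
\[
\E\sup_{\|x\|_2\le1}\Bigl|\sum_i\bigl(|\ip{Y_i}x|^p-\E|\ip{Y_i}x|^p\bigr)\Bigr|^2
\le16p^2\sum_i\E\|Y_i\|_2^{2p}.
\]
\end{lem}
\begin{proof}
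The map $s\mapsto\min(|s|,\|Y_i\|_2)^p$ vanishes at $0$ and is $p\|Y_i\|_2^{p-1}$-Lipschitz.
Symmetrization and contraction \cite[Lemma 6.3 and Theorem 4.12]{LT91} each cost a factor $2$ in
$L_2$. The left side is thus at most $16p^2\,\E\|\sum_i\pm\|Y_i\|_2^{p-1}Y_i\|_2^2$, with
independent signs, and this equals the right side.
\end{proof}

\subsection{Stable variables}

Let $\xi=\sum_k\pm t_k^{1/p}$, where $t_1>t_2>\cdots$ is a Poisson process of intensity
$t^{-2}dt$ on $(0,\infty)$ and the signs are independent and uniform. Then $\xi$ is symmetric
$p$-stable: for independent copies, $\sum_ja_j\xi_j$ has the law of $\|a\|_p\,\xi$. The standard
tail expansion \cite{Zol86,ST94} gives, for all $t>0$,
\begin{equation}\label{eq:tail}
\Pr\{|\xi|^p>t\}\le C/t,\qquad\bigl|\Pr\{|\xi|^p>t\}-1/t\bigr|\le C/t^2 .
\end{equation}
Let $\xi^{\le b}$ be the sum of the terms with $t_k\le b$. Its second and fourth cumulants are
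\begin{equation}\label{eq:cum}
\int_0^bt^{2/p-2}dt\le Cb^{2/p-1}\qquad\text{and}\qquad\int_0^bt^{4/p-2}dt\le b^{4/p-1}.
\end{equation}

\begin{dfn}[Jump vectors]
A \emph{jump vector} is a finite sum $Z=\sum_j\xi_j^{\le b_j}v_j$ with independent $\xi_j$,
fixed $v_j\in\R^r$, and $b_j\in(0,\infty]$. Its \emph{mass} is $\sum_jF(v_j)$. Its \emph{jumps}
are the individual terms $z=\pm t^{1/p}v_j$, and the \emph{size} of $z$ is $F(z)$. We write
$Z^{\le b}$ for the sum of the jumps of size at most $b$, and $\rho_Z(b)$ for the expected number
of larger jumps.
\end{dfn}

If $Z$ has mass $M$, then $\rho_Z(b)\le M/b$, with equality when all $b_j=\infty$. The larger
jumps form a Poisson process independent of $Z^{\le b}$, which is again a jump vector of mass
$M$. Put $\sigma_i=\sum_j|v_{ji}|^p$, so that $\sum_i\sigma_i=M$. Adding a suitable independent
symmetric variable to the coordinate $Z_i$ gives a copy of $\sigma_i^{1/p}\xi$. The tails of
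$Z_i$ are therefore at most twice those of $\sigma_i^{1/p}\xi$, and
\begin{equation}\label{eq:mom}
\E|Z_i|^q\le C_q\,\sigma_i^{q/p}\qquad(0\le q<p).
\end{equation}

\begin{lem}[Truncated moments]\label{lem:trunc}
We have $\E|\xi^{\le b}|^p=\ln(1+b)+O(1)$. If a jump vector $Z\in\R^r$ has mass at most $1$ and
no jumps of size above $b$, then $\E F(Z)\le\ln(1+rb)+C$.
\end{lem}
The proof is in Appendix~\ref{app:prelim}.

\section{Sparse $\ell_1$ Subspace Embeddings}\label{sec:sparse}

In this section $p=1$, and we prove Theorems~\ref{thm:main}(a) and~\ref{thm:sparse}.

\subsection{The embedding}

\begin{dfn}[Folded sketch]\label{def:fold}
Fix an integer $H\ge1$ and let $B=2^H$. Draw $N$ uniformly from $\{2,4,\dots,2^H\}$ and put
$\cM=\{N,NB,NB^2,\dots\}$. Among $2B$ rows, reserve two disjoint tables, with $N$ and $B$ rows.
Given $N$, the columns of $S$ are independent. Column $j$ draws a multiplier $m_j$, equal to each
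$m\in\cM$ with probability $1/m$, and to $1$ otherwise. Its only nonzero entry is $\pm m_j$, with
a uniform sign. This entry lies in a uniform row of the first table if $m_j=1$, and of the second
table if $m_j>1$.
\end{dfn}

This is well defined because $\sum_{m\in\cM}1/m\le2/N\le1$. Each power $2^k$ with $k\ge1$ lies in
$\cM$ with probability exactly $1/H$.

\subsection{Notation for analysis}

Put $t_j=m_jw_j$, so that column $j$ adds $\pm t_ju_j$ to one row of $SA$. For
$m\in\{1\}\cup\cM$, let $m^+$ be the next larger element. The multiplier $m$ has probability at
most $1/m$, and its table has $m^+/m$ rows. Let $\hat m_j$ be the least $m$ with $m^+w_j>\eps$.
Call column $j$ \emph{noise}, \emph{signal} or \emph{oversized} according as $m_j<\hat m_j$,
$m_j=\hat m_j$ or $m_j>\hat m_j$. Define
\[
f(t)=\min\bigl\{t/\eps,\sqrt{\eps/t}\bigr\},\qquad
R=\frac1\eps\sum_jw_j\sum_{m\in\cM}f(mw_j).
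\]
The variable $R$ depends only on $N$. For each $w>0$ we have
$\sum_{k\in\mathbb Z}f(2^kw)\le2+(1-2^{-1/2})^{-1}<6$, so
\begin{equation}\label{eq:R}
\E R\le\frac{6d}{\eps H}.
\end{equation}

\subsection{Bounding the four errors}

\begin{lem}\label{lem:four}
Given $N$, with probability at least $1-19R$ we have $|\,\|SAx\|_1-1|\le4\eps$ for all
$x\in\Sigma$.
\end{lem}
\begin{proof}
\emph{Oversized columns.} If $m>\hat m_j$, then $mw_j>\eps$, so $1/m\le w_jf(mw_j)/\eps$. Hence
an oversized column exists with probability at most $R$.

\emph{Noise.} Let $X_i\in\R^d$ be the contribution of the noise columns to row $i$ of $SA$. Let
$Q_1$ and $Q_2$ be the sums of $\|X_i\|_2$ over the two tables. The noise changes $\|SAx\|_1$ by
at most $Q_1+Q_2$. By Cauchy--Schwarz within each table and independence of the signs,
\[
\E Q_1^2+\E Q_2^2\le\sum_j\sum_{m<\hat m_j}\frac{m^+}m\cdot\frac1m\,(mw_j)^2
=\sum_jw_j\sum_{m<\hat m_j}m^+w_j\le\eps^2R,
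\]
since $m^+w_j\le\eps$ in these sums. So $Q_1+Q_2\le2\eps$ except with probability $R$.

\emph{Sampling.} For $\hat m_j>1$ let $Y_j=\one\{m_j=\hat m_j\}\,\hat m_jw_ju_j$. Then
$\E|\ip{Y_j}x|=|(Ax)_j|$. Also $\hat m_jw_j\le\eps$, so
$\sum_j\E\|Y_j\|_2^2=\sum_j\hat m_jw_j^2\le\eps^2R$. A column with $\hat m_j=1$ is signal unless
it is oversized. By Lemma~\ref{lem:unif}, outside a further event of probability $16R$,
\[
\Bigl|\sum_{j\text{ signal}}t_j|\ip{u_j}x|-1\Bigr|\le\eps\qquad\text{for all }x\in\Sigma .
\]

\emph{Collisions.} In a given row, let $j^*$ be the signal column with the largest $t_j$.
Cancellation among the signal columns of this row loses at most $2\sum_{j\ne j^*}t_j$. The total
loss, for any $x\in\Sigma$, is therefore at most the sum of $\sqrt{t_jt_{j'}}$ over ordered pairs
of distinct signal columns that share a row. Their common table has
$\hat m_j^+/\hat m_j=\hat m_{j'}^+/\hat m_{j'}$ rows, so this sum has expectation at most
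\[
\Biggl(\sum_j\frac{\sqrt{\hat m_jw_j}}{\hat m_j}\sqrt{\frac{\hat m_j}{\hat m_j^+}}\Biggr)^2
=\Bigl(\sum_j\frac{w_jf(\hat m_j^+w_j)}{\sqrt\eps}\Bigr)^2\le\eps R^2 .
\]
It exceeds $\eps$ with probability at most $\min(1,R^2)\le R$. Adding the four bounds proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Apply Lemma~\ref{lem:four} and \eqref{eq:R} with $\eps/4$ in place of $\eps$ and
$H=\lceil456d/(\eps\delta)\rceil$. There are $2^{H+1}\le2^{460d/(\eps\delta)}$ rows.
\end{proof}

\subsection{Larger distortion}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
If $\log_2r\ge920d/\delta$, use Theorem~\ref{thm:main}(a). Otherwise take
$H=\lfloor\frac18\log_2r\rfloor$, so that $B\ge530d/\delta$ when $C$ is large. Use the
multipliers of Definition~\ref{def:fold} with a single table of $B^8$ rows. Summing geometric
series gives, for each $\theta>0$,
\begin{equation}\label{eq:geo}
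\E\,\#\{j:t_j>\theta\}\le2d/\theta,\qquad\E\sum_jt_j^2\one\{t_j\le\theta\}\le2d\theta .
\end{equation}
If only columns with $m_j>1$ are counted, averaging over $N$ divides both bounds by $H$.

\emph{No contraction.} Let $U=\{j:t_j>B^{-2}\}$. Except with probability $2d/B+B^{-2}$, we have
$|U|\le B^3$ and the columns in $U$ occupy distinct rows. The other columns add to each such row
a vector of conditional expected Euclidean norm at most $(B^{-8}\sum_{j\notin U}t_j^2)^{1/2}$.
By \eqref{eq:geo} and Markov's inequality, these norms total at most $1/4$, except with a further
probability $4/B$. If $w_j>B^{-2}$, then $j\in U$ and $t_j\ge w_j$ always. Each other $j$ has an
$m\in\cM$ with $B^{-2}<mw_j\le B^{-1}$, and we put $Y_j=\one\{m_j=m\}t_ju_j$. As
$\sum_j\E\|Y_j\|_2^2\le d/B$, Lemma~\ref{lem:unif} gives $\sum_{j\in U}t_j|\ip{u_j}x|\ge3/4$ on
$\Sigma$, except with probability $256d/B$. Then $\|SAx\|_1\ge1/2$ on $\Sigma$.

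\emph{No dilation.} Let $\theta=68d/(\delta H)\le B$. By Cauchy--Schwarz and \eqref{eq:geo},
columns with $t_j\le B^{-9}$ contribute at most $1$, except with probability $2d/B$. The other
columns with $m_j=1$ contribute at most $1$. Except with probability $2d/(\theta H)$, no column
has $m_j>1$ and $t_j>\theta$. For the rest, apply Lemma~\ref{lem:unif}, given $N$, to
$Y_j=\one\{m_j>1,\ B^{-9}<t_j\le\theta\}t_ju_j$. At most ten multipliers qualify for each $j$,
so the mean is at most $10$ on $\Sigma$. The deviation exceeds $\theta$ with overall probability
at most $32d/(\theta H)$.

The total failure probability is at most $265d/B+34d/(\theta H)\le\delta$. The matrix $2S$ has
distortion at most $2(12+\theta)=O(d/(\delta\log r))$.
\end{proof}

\section{Sharp Bounds for Stable Sketches}\label{sec:upper}

In this section and the next, fix $\eta\in(0,1/20]$. We write $o(1)$ for a quantity that tends to
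$0$ as $\min(\tau,L)\to\infty$, uniformly in all parameters other than $p$ and $\eta$. ``Large''
means large in terms of $p$ and $\eta$. Note that $D\le4\tau$.

Let $G\in\R^{r\times n}$ have independent entries $r^{-1/p}\xi_{ij}$.

\begin{lem}[No contraction]\label{lem:contr}
If $r\ge CD$, then with probability at least $1-e^{-2D}$ we have $F(GAx)\ge L-C$ for all
$x\in\Sigma$.
\end{lem}
The proof is in Appendix~\ref{app:contr}.

\begin{lem}[No dilation]\label{lem:dil}
If $\tau$ and $L$ are large, then with probability at least $1-\delta+\eta\lambda/8$ we have
$F(GAx)\le L+(1+C\eta)\tau$ for all $x\in\Sigma$.
\end{lem}
\begin{proof}
Row $i$ of $GA$ is $\sum_j(w_j/r)^{1/p}\xi_{ij}u_j$. It is a sum of terms $\pm t^{1/p}u_j$, where
the triples $(t,j,i)$ form a Poisson process of intensity $(w_j/r)t^{-2}dt$. Let $b=\beta\tau$,
where $\beta=\beta(p,\eta)>0$ is small. Let $Y_i$ be the sum of the terms of row $i$ with
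$t\le b$, and list the other triples as $(t_k,j_k,i_k)$, $k\le K$. Then $K$ is Poisson with mean
$d/b=\lambda/\beta$. Given $K$, the $j_k$ and $i_k$ are independent, $\Pr\{j_k=j\}=w_j/d$, and
$i_k$ is uniform. All of these are independent of the $Y_i$.

\emph{Small jumps.} For $x\in\Sigma$, the vector $(\ip{Y_i}x)_i$ is a jump vector of mass $1$
with no jumps of size above $b$. By Lemma~\ref{lem:trunc},
\[
\E\sum_i|\ip{Y_i}x|^p\le\ln(1+rb)+C\le L+O(\ln\tau).
\]
Put $q=d/(rb)=\lambda/(\beta r)=o(1)$. By \eqref{eq:cum}, the second and fourth moments of
$\|Y_i\|_2/b^{1/p}$ are at most $Cq$. Since $2\le2p\le4$, it follows that
\[
\sum_i\E\|Y_i\|_2^{2p}\le Crqb^2=Cdb,\qquad\E\|Y_i\|_2^p\le Cq^{p/2}b=o(\tau).
\]
By Lemma~\ref{lem:unif}, except with probability $Cdb/(\eta\tau)^2=C\beta\lambda/\eta^2$,
\begin{equation}\label{eq:small}
\sum_i|\ip{Y_i}x|^p\le L+2\eta\tau\qquad\text{for all }x\in\Sigma .
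\end{equation}

\emph{Large jumps have almost disjoint directions.} Except with probability $\beta\lambda$ we
have $K\le\beta^{-2}$. Define $\theta$ by $\theta^{2/p-1}=\eta\beta^2$. On the set of indices
$j$, with measure $w$, consider $f_k(j)=\ip{u_{j_k}}{u_j}$ and $E_k=\{|f_k|>\theta\}$. We have
$\|f_k\|_\infty\le1$ and $\|f_k\|_{L_2(w)}=1$. So for the conjugate exponent $p'\ge2$,
\[
\|f_k\|_{L_{p'}(w)}\le1,\qquad\|f_k\one_{E_k^c}\|_{L_{p'}(w)}\le\theta^{1-2/p'}=\eta\beta^2 .
\]
Let $E$ be the set of indices in two or more of the $E_k$. As $\E f_k(j)^2=1/d$, each $j$ lies in
$E_k$ with probability at most $1/(\theta^2d)$. Hence
\[
\E\,w(E)\le(\lambda/\beta)^2\cdot d\cdot(\theta^2d)^{-2}=\frac{\lambda}{\beta^2\theta^4\tau}
=o(\lambda),
\]
and $w(E)\le\eta\beta^2$ except with probability $o(\lambda)$. For $x\in\Sigma$, the function
$g(j)=\ip{u_j}x$ has $\|g\|_{L_p(w)}=1$ and $\|g\|_\infty\le1$. Split the identity
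$\ip{u_{j_k}}x=\sum_jw_jf_k(j)g(j)$ over $E_k\setminus E$, $E_k\cap E$ and $E_k^c$. H\"older's
inequality gives $|\ip{u_{j_k}}x|\le\|g\one_{E_k\setminus E}\|_{L_p(w)}+2\eta\beta^2$. The sets
$E_k\setminus E$ are disjoint, so
\begin{equation}\label{eq:disj}
\Bigl(\sum_k|\ip{u_{j_k}}x|^p\Bigr)^{1/p}\le1+2\eta\qquad\text{for all }x\in\Sigma .
\end{equation}

\emph{Conclusion.} The rows $i_k$ are distinct except with probability
$(\lambda/\beta)^2/r=o(\lambda)$. Using $|y+z|^p\le(1+\eta)|z|^p+C_\eta|y|^p$ in these rows,
\[
F(GAx)\le\sum_i|\ip{Y_i}x|^p+(1+\eta)\max_kt_k\sum_k|\ip{u_{j_k}}x|^p
+C_\eta\sum_k\|Y_{i_k}\|_2^p .
\]
The last term has mean $o(\lambda\tau)$, so it is at most $\eta\tau$ except with probability
$o(\lambda)$. Finally, $\max_kt_k\le(1+\eta)\tau$ with probability
$e^{-\lambda/(1+\eta)}\ge1-\delta+\eta\lambda/4$. Choose $\beta$ so that
$C\beta/\eta^2+\beta\le\eta/10$, and combine these bounds with \eqref{eq:small} and
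\eqref{eq:disj}.
\end{proof}

Since $e^{-2D}\le\delta^2/d=o(\lambda)$, both lemmas hold together with probability at least
$1-\delta$ when $\tau$ and $L$ are large. After rescaling $G$,
\[
\kappa_p^p\le\frac{L+(1+C\eta)\tau}{L-C}\le1+(1+C\eta+o(1))\frac\tau L .
\]
This is the upper bound of Theorem~\ref{thm:trade}(b). Now fix $\eta=1/20$ and divide $\delta$ by
a large constant. This makes $\tau$ large, while changing $\tau$ by a constant factor and $L$ by
$O(1)$. We obtain the following, which gives the upper bound of Theorem~\ref{thm:trade}(a).

\begin{cor}\label{cor:two}
If $r\ge CD$, then with probability at least $1-\delta$ we have $L-C\le F(GAx)\le L+C\tau$ for
all $x\in\Sigma$.
\end{cor}

\section{Lower Bound}\label{sec:lower}

By averaging, it suffices to give a random $A$ on which every fixed $S\in\R^{r\times n}$ violates
the event in \eqref{eq:ose} with probability greater than $\delta$. The quantity $\kappa_p$ is
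nondecreasing in $n$, so one value $n\le(r/\delta)^C$ is enough.

\subsection{Norms of jump vectors}

Let $Z^{(1)},\dots,Z^{(d)}$ be independent copies of a jump vector $Z\in\R^r$. For nonempty
$U\subseteq[d]$, put $Z^U=|U|^{-1/p}\sum_{l\in U}Z^{(l)}$.

\begin{lem}[Some combination is short]\label{lem:short}
Suppose that $Z$ has mass at most $M$ and $L\ge1$. With probability at least $1.6\delta$, some
$U$ has $F(Z^U)\le M(L+C\sqrt L)$.
\end{lem}
\begin{proof}
Scale so that $M=1$. Let $b=40d/D$, and let $U$ be the set of $l$ for which $Z^{(l)}$ has no jump
of size above $b$. If $\ln(1/\delta)\le d$, then $1/b\le1/20$, and Markov's inequality gives
$|U|\ge d/2$ with probability at least $0.9$. Otherwise $\delta<1/e$, and $U=[d]$ with
probability at least $e^{-D/40}\ge\delta^{1/20}\ge2\delta$. In both cases
$\Pr\{|U|\ge d/2\}\ge1.8\delta$.

Given such a $U$, the vector $Z^U$ is a jump vector of mass at most $1$ with no jumps of size
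above $80/D$. By Lemma~\ref{lem:trunc}, $\E\|Z^U\|_p\le(L+C)^{1/p}$. By Efron--Stein, the
variance of $\|Z^U\|_p$ is at most the sum of the expected squared norms of the independent
summands. By \eqref{eq:cum}, this is at most $C(80/D)^{2/p-1}\le C$. So with conditional
probability at least $0.9$, $F(Z^U)\le((L+C)^{1/p}+C)^p\le L+C\sqrt L$.
\end{proof}

\begin{lem}[One jump moves the norm]\label{lem:jump}
Let $Z$ have mass $M$, let $t>0$ and $\rho=\rho_Z(t)$, and let $I$ be an interval.
\begin{enumerate}
\item[(a)] If $\rho\le1$ and $|I|\le(1-\eta)t$, then
$\Pr\{F(Z)\notin I\}\ge\rho e^{-\rho}\bigl(1-C\eta^{-1}\sqrt{M/t}\bigr)$.
\item[(b)] If $I\subseteq[0,t/4]$, then $\Pr\{F(Z)\notin I\}\ge\min(\rho,1)/e$.
\end{enumerate}
\end{lem}
\begin{proof}
In (b), if $\rho>1$, increase $t$ until $\rho=1$. So assume $0<\rho\le1$. Let $Y=Z^{\le t}$, and
let $z$ be an independent jump, drawn from the normalized intensity of the jumps of size above
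$t$. The probabilities of no such jump and of exactly one are both at least $\rho e^{-\rho}$.
Therefore
\[
\Pr\{F(Z)\notin I\}\ge\rho e^{-\rho}\,\Pr\{F(Y)\notin I\text{ or }F(Y+z)\notin I\}.
\]
In (b), the last event is certain by the triangle inequality. For (a), use the scalar inequality
$\bigl||y+z|^p-|y|^p-|z|^p\bigr|\le C|yz|^{p/2}$. It holds because, for $|y|\le|z|$, the left side
is at most $C|y||z|^{p-1}$. With \eqref{eq:mom} and Cauchy--Schwarz it gives, for fixed $z$,
\[
\E\,|F(Y+z)-F(Y)-F(z)|\le C\sum_i\sigma_i^{1/2}|z_i|^{p/2}\le C\sqrt{MF(z)} .
\]
As $F(z)>t$, Markov's inequality shows that $F(Y+z)-F(Y)>(1-\eta)t$ except with probability
$C\eta^{-1}\sqrt{M/t}$.
\end{proof}

For bounded $\tau$ we need one more fact, proved in Appendix~\ref{app:lower}.

\begin{lem}[Short intervals]\label{lem:anti}
There is $h_0=h_0(p)>0$ such that, if $Z=\sum_j\xi_jv_j$ has mass $M>0$ and $I$ is an interval
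with $|I|\le h_0M$, then $\Pr\{F(Z)\in I\}\le1/4$.
\end{lem}

For $a>0$, define
\[
M_*=\frac a{(1+\eta)L},\qquad I=\Bigl[a,\ a+(1-6\eta)\frac{a\tau}L\Bigr].
\]
Let $\cG$ be the event that $F(Z^U)\ge a$ for all $U$ and $F(Z^{(l)})\in I$ for all $l$.

\begin{lem}[Three ways to fail]\label{lem:cases}
Let $\tau$ and $L$ be large, and let $Z$ have mass $M$. Then $\cG$ fails with probability at
least $(1+\eta/4)\delta$ in each of these cases:
\begin{enumerate}
\item[(i)] $M\le M_*$;
\item[(ii)] for some $M'\ge M_*$, we have $M\le100M'$ and
$\rho_Z((1-3\eta)\tau M')\ge(1+2\eta)/\tau$;
\item[(iii)] $\tau\ge L$ and $\rho_Z(16\tau M_*)\ge6/\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
Case (i) follows from Lemma~\ref{lem:short}. In case (ii), let $t=(1-3\eta)\tau M'$. Then
$|I|\le(1-5\eta)\tau M_*\le(1-\eta)t$ and $\rho_Z(t)\le M/t=o(1)$, so Lemma~\ref{lem:jump}(a)
gives $\Pr\{F(Z)\notin I\}\ge(1+\eta)/\tau$. In case (iii), $I\subseteq[0,4\tau M_*]$, and
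Lemma~\ref{lem:jump}(b) gives the same bound. By independence of the $d$ copies,
$\Pr(\cG)\le e^{-(1+\eta)\lambda}\le1-\delta-\eta\lambda/4$.
\end{proof}

\subsection{Small distortion: stable inputs}

Let $A$ have independent entries distributed as $\xi$, and let $n=r^{C'}$ for a large integer
$C'=C'(p,\eta)$. Apply Corollary~\ref{cor:two} to the sketch $n^{-1/p}A$ of the space $\ell_p^d$,
with failure probability $\eta^2\delta$. The ratio of the two bounds there is
$1+O(\tau/(\eta^2\ln n))$, and $\ln n\ge C'L$. So for some fixed $a>0$, except with probability
$\eta^2\delta$,
\begin{equation}\label{eq:input}
a\le F(Ax)\le a(1+\eta\tau/L)\qquad\text{whenever }\|x\|_p=1 .
\end{equation}
The columns of $SA$ are independent copies of $Z=\sum_j\xi_jSe_j$. If $M$ is its mass, then
$\rho_Z(t)=M/t$.

\paragraph{Large $\tau$ with $\tau\le L$.}
Let $\kappa^p=1+(1-10\eta)\tau/L$. If $S$ succeeds on $A$ and \eqref{eq:input} holds, then $\cG$
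holds. Either $M\le M_*$, or case (ii) of Lemma~\ref{lem:cases} applies with $M'=M$. Hence $S$
fails with probability at least $(1+\eta/4-\eta^2)\delta>\delta$.

\paragraph{Bounded $\tau$.}
Let $\tau\le\tau_0$ for a given constant $\tau_0$. Choose $\eta\le h_0/(6\tau_0)$, let $L$ be
large, and let $\kappa^p=1+\eta\tau/L$. If $S$ succeeds and \eqref{eq:input} holds, then every
$F(Z^U)$ lies in $[a,a+3\eta a\tau/L]$. If $M\le a/(2L)$, this is false with probability at least
$1.6\delta$, by Lemma~\ref{lem:short}. Otherwise the interval has length at most $h_0M$, and it is
false with probability at least $3/4\ge1.5\delta$, by Lemma~\ref{lem:anti}. Again $S$ fails with
probability greater than $\delta$.

\subsection{Large distortion: truncated inputs}

Let $L$ be large and $\tau>L$, and again let $\kappa^p=1+(1-10\eta)\tau/L$. Now the jumps of a
stable input would distort its own norm too much, so we truncate them at a random level. Put
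\[
\Lambda=r/\delta,\quad k_0=\lceil\eta^{-2}\rceil,\quad s_1=\Lambda,\quad
s_{k+1}=s_k^{100/(2-p)},\quad n=\bigl\lceil s_{k_0+1}^{10/\eta}\bigr\rceil,\quad
T_k=\frac n{\sqrt{s_{k+1}}}.
\]
Then $d,\tau\le\Lambda$ and $n\le\Lambda^{C(p,\eta)}$. Draw $k$ uniformly from $[k_0]$, and let
$A$ have independent entries distributed as $\xi^{\le T_k}$. Fix $k$ for now. Write $y^{(l)}$ for
the columns of $A$, and $y^U=|U|^{-1/p}\sum_{l\in U}y^{(l)}$.

\paragraph{Norm of the input.}
The entries of $y^U$ are independent copies of $\xi^{\le T}$, where
$T=T_k/|U|\in[n^{1-\eta/10},n]$. Lemma~\ref{lem:trunc} and \eqref{eq:cum} give
$\E|\xi^{\le T}|^p=\ln T+O(1)$ and $\E|\xi^{\le T}|^{2p}\le CT$. For independent $X_i\ge0$, we have
$\Pr\{\sum_i(X_i-\E X_i)\le-u\}\le\exp(-u^2/(2\sum_i\E X_i^2))$. Apply this with $u=n$ to every
$U$, and apply Chebyshev's inequality to every column. Except with probability
$2^de^{-c\Lambda^{50}}+Cd\Lambda^{-50}=o(\delta)$,
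\[
F(y^U)\ge(1-\eta/5)\,n\ln n\ \text{ for all }U,\qquad
F(y^{(l)})\le(1+o(1))\,n\ln n\ \text{ for all }l .
\]

\paragraph{Low-norm columns of $S$.}
Let $c_j=F(Se_j)$. Let $S'$ agree with $S$ on the columns with $c_j\le s_k$ and vanish elsewhere.
By \eqref{eq:cum},
\[
\E\|S'y^{(l)}\|_p^2\le r\,\E\|S'y^{(l)}\|_2^2\le Crn\,s_k^{2/p}T_k^{2/p-1}
=Crn^{2/p}s_k^{-48/p}\le Cn^{2/p}\Lambda^{-23}.
\]
So, except with probability $o(\delta)$, all $l$ have $\|S'y^{(l)}\|_p\le n^{1/p}\Lambda^{-2}$,
and then all $U$ have $\|S'y^U\|_p\le n^{1/p}/\Lambda$.

Put $Z^{(l)}=(S-S')y^{(l)}$ and $a=(1-\eta/2)n\ln n$. Outside the exceptional events, success of
$S$ implies $F(Z^U)\ge a$ and $F(Z^{(l)})\le(1+\eta)\kappa^pa$ for all $U$ and $l$. Since
$\kappa^p\le2\tau/L$, it implies $\cG$.

\paragraph{High-norm columns of $S$.}
The $Z^{(l)}$ are independent copies of a jump vector $Z$ of mass $M_k=\sum_{j:c_j>s_k}c_j$. If
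$c_j>s_{k+1}$, then $c_jT_k\ge n\Lambda^{50}$. Hence, for all $t\le16\tau M_*\le16\Lambda n\ln n$,
\[
\rho_Z(t)\ge\sum_{j:c_j>s_{k+1}}\Bigl(\frac{c_j}t-\frac1{T_k}\Bigr)
\ge(1-o(1))\frac{M_{k+1}}t .
\]
Lemma~\ref{lem:cases} now applies in three situations: by (i) if $M_k\le M_*$; by (ii), with
$M'=M_*$, if $M_*<M_{k+1}\le M_k\le100M_*$; and by (iii) if $M_{k+1}>100M_*$. In every other
situation $[M_{k+1},M_k)$ contains $M_*$ or $100M_*$. The sequence $M_k$ is nonincreasing and
$M_*$ does not depend on $k$, so this happens for at most two values of $k$. Thus $S$ fails with
probability at least
\[
(1-2\eta^2)(1+\eta/4)\delta-o(\delta)>\delta .
\]

\subsection{Proofs of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:trade}}

We have shown that $\kappa_p^p\ge1+(1-10\eta)\tau/L$ whenever $\tau$ and $L$ are large. This is
the lower bound of Theorem~\ref{thm:trade}(b). Taking $\eta=1/20$ gives the lower bound of part
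(a) for $\tau$ above some $\tau_0(p)$. The case of bounded $\tau$ gives the rest.

For Theorem~\ref{thm:main}(b), note that $r\ge d$, since the map must be injective on a
$d$-dimensional subspace. Add zero rows to reach $r'=(2r)^{C'}$ rows, for a large absolute
integer $C'$, and put $\delta'=\max(\delta,1/r')$. Then $d+\ln(1/\delta')\le\sqrt{r'}$. Let $C$
be the constant of Theorem~\ref{thm:trade}(a) for $p=1$. If $n<(r')^{2C}$, then
$\log(2r)=\Omega(\log n)$. Otherwise that theorem applies, and
\[
4\eps\ge\frac{1+\eps}{1-\eps}-1\ge\frac{c\,d}{\delta'\ln r'} .
\]
As $r'$ is large, this rules out $\delta'=1/r'$. So $\delta'=\delta$ and
$\log(2r)=\Omega(d/(\eps\delta))$.\qed

\appendix

\section{Missing proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
For $b\le1$, the first claim follows from \eqref{eq:cum}. Let $b>1$. By \eqref{eq:tail},
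$\E\min(|\xi|^p,b)=\ln b+O(1)$. Replacing $\xi$ by $\xi^{\le b}$ changes this by at most $1$,
because the two differ with probability at most $1/b$. Removing the minimum then adds at most
$b^{1-2/p}\,\E(\xi^{\le b})^2\le C$.

For the second claim, the $p$-th powers of the absolute jumps of the coordinate $Z_i$ have
intensity at most $\sigma_it^{-2}\one\{t\le b\}\,dt$. Adding an independent symmetric variable
therefore turns $Z_i$ into a copy of $\sigma_i^{1/p}\xi^{\le b/\sigma_i}$. By Jensen's
inequality, $\E|Z_i|^p\le\sigma_i\ln(1+b/\sigma_i)+C\sigma_i$. The function
$\sigma\ln(1+b/\sigma)$ is increasing and concave, and $\sum_i\sigma_i\le1$. Summing over $i$
gives the claim.
\end{proof}

\section{No contraction bound}\label{app:contr}

A net argument would lose more than a constant in Lemma~\ref{lem:contr}. We compare volumes
instead, with a separate precision at each scale. Averaging over perturbations in this way is
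close in spirit to the PAC-Bayesian method \cite{Oli16}.

\begin{proof}[Proof of Lemma~\ref{lem:contr}]
Let $\mathcal B$ be the unit $\ell_p$ ball of the column space of $A$, with volume normalized to
$1$. Let $\nu(v,s)=\#\{i:|(Gv)_i|>s\}$. This is binomial with mean $r\Pr\{|\xi|^p>rs^p/F(v)\}$.
Fix an integer $k\in[C_1D,r]$, where $C_1$ is a large constant, and put $s=k^{-1/p}$ and
$\alpha=(D/k)^{1/4}\le1/2$. By \eqref{eq:tail} and the Chernoff bounds, for a fixed $v$ each of
the following fails with probability at most $e^{-\alpha^2k/2}$:
\begin{itemize}
\item if $\|v\|_p\ge1-\alpha$, then $\nu(v,(1+\alpha)s)\ge k(1-5\alpha-Ck/r)$;
\item if $\|v\|_p\le\alpha^2$, then $\nu(v,\alpha s)\le C\alpha k$.
\end{itemize}
Indeed, the first count has mean at least $k(1-4\alpha-Ck/r)$, and the second has mean
$O(\alpha k)$.

Call $v\in2\mathcal B$ bad if one of these statements fails. By Fubini's theorem and Markov's
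inequality, the bad set has volume less than $\alpha^{2d}/2$, except with probability
\[
2(2/\alpha^2)^de^{-\alpha^2k/2}\le\exp\Bigl(D\ln\bigl(4\sqrt{k/D}\bigr)-\tfrac12\sqrt{Dk}\Bigr)
\le e^{-\sqrt{Dk}/4}.
\]
For large $C_1$, these probabilities sum over $k$ to at most $e^{-2D}$. Assume that the volume
bound holds for every $k$.

Let $y=Ax$ with $x\in\Sigma$. The ball $\alpha^2\mathcal B$ has volume $\alpha^{2d}$, so it
contains a $z$ such that neither $z$ nor $y+z$ is bad. Therefore
\[
\nu(y,s)\ge\nu(y+z,(1+\alpha)s)-\nu(z,\alpha s)\ge k(1-C\alpha-Ck/r).
\]
Integrating over the intervals $[\frac1{k+1},\frac1k]$ gives
\[
F(Gy)=\int_0^\infty\nu(y,t^{1/p})\,dt
\ge\sum_{C_1D\le k\le r}\frac{1-C(D/k)^{1/4}-Ck/r}{k+1}\ge L-C.\qedhere
\]
\end{proof}

\section{Missing proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
Scale so that $M=1$. For a small $b\le1$, let $Y=Z^{\le b}$, $J=Z-Y$ and $\Phi(z)=\E F(Y+z)$. We
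first find $b,\gamma>0$, depending only on $p$, such that
\begin{equation}\label{eq:gain}
\Pr\{F(Y+J)-F(Y)\ge\gamma\}\ge0.9 .
\end{equation}

\emph{A shift increases the mean.} The characteristic function of $Y_i$ satisfies
$\varphi_i(\omega)\ge e^{-C\sigma_i|\omega|^p}$. Using
$|x|^p=c_p\int_0^\infty(1-\cos\omega x)\omega^{-1-p}d\omega$, we get
\[
\E|Y_i+z_i|^p-\E|Y_i|^p=c_p\int_0^\infty(1-\cos\omega z_i)\,\varphi_i(\omega)\,
\frac{d\omega}{\omega^{1+p}}\ge c|z_i|^p\min\Bigl(1,\frac{|z_i|^p}{\sigma_i}\Bigr).
\]
For the inequality, restrict to $\omega\le\min(1/|z_i|,\sigma_i^{-1/p})$ and use $2/p-1\le1$.
The coordinates with $|z_i|^p\ge\sigma_iF(z)/2$ carry at least half of $F(z)$. Hence
$\Phi(z)-\Phi(0)\ge c\min(F(z),1)^2$.

\emph{The shift is rarely small.} Let $t_1>t_2$ be the two largest jump sizes of $Z$. Given
everything but $t_1$, the variable $1/t_1$ is uniform on $(0,1/t_2)$, so $t_1^{1/p}$ has density
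at most $pt_2^{-1/p}$. When $t_2>b$, the event $F(J)\le\theta$ confines $t_1^{1/p}$ to an
interval of length $2\theta^{1/p}$. As $1/t_2$ has the $\mathrm{Gamma}(2)$ law,
\[
\Pr\{F(J)\le\theta\}\le\Pr\{t_2\le b\}+C\theta^{1/p}\le2b+C\theta^{1/p}.
\]

\emph{Small jumps cause little fluctuation.} Let $Y^{(j)}$ be the summand of $Y$ along $v_j$, and
let $W$ be $Z-Y^{(j)}$ or $Y-Y^{(j)}$. Then $W$ is independent of $Y^{(j)}$, and it satisfies
\eqref{eq:mom} for the same reason as $Z$. We have
\[
|F(W+z)-F(W)|\le C\sum_i|W_i|^{p-1}|z_i|+CF(z).
\]
Since $2(p-1)<p$, the inequalities of Minkowski and H\"older bound the $L_2$ norm of the right
side by $C\sum_i\sigma_i^{1-1/p}|z_i|+CF(z)\le C(\|z\|_p+\|z\|_p^p)$. By Efron--Stein, applied
given $J$, and by \eqref{eq:cum}, both $\E(F(Y+J)-\Phi(J))^2$ and $\E(F(Y)-\Phi(0))^2$ are at
most
\[
C\sum_j\E\bigl(\|Y^{(j)}\|_p^2+\|Y^{(j)}\|_p^4\bigr)\le Cb^{2/p-1}.
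\]
Choosing first $\theta$ and then $b$ small proves \eqref{eq:gain}, with $\gamma=c\theta^2/2$.

\emph{Rescaling the large jumps.} For $s\ge1$, the jump sizes of $sJ$ have intensity
$s^pt^{-2}dt$ on $t>s^pb$, and the directions have the same law as for $J$. The two intensities
differ by $2(1-s^{-p})/b\le4(s-1)/b$ in $L_1$, which bounds the total variation distance between
$J$ and $sJ$. So for an independent $s$, uniform on $[1,1+b/40]$,
\[
\Pr\{F(Z)\in I\}\le\Pr\{F(Y+sJ)\in I\}+0.1 .
\]
The function $s\mapsto F(Y+sJ)$ is convex. On the event in \eqref{eq:gain}, its slope is at least
$\gamma$ for $s\ge1$. Therefore $\Pr\{F(Y+sJ)\in I\}\le0.1+40|I|/(b\gamma)$, and
$h_0=b\gamma/800$ works.
\end{proof}

\end{document}
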